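\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem \ref{main}}
\newtheorem*{thmb}{Theorem \ref{cm}}
\newtheorem*{corb}{Corollary \ref{simple}}
\newtheorem*{thmc}{Theorem \ref{residue}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}
\def\m{\mathfrak m}

\begin{document}

\title{G-projective summands of the syzygies of an arbitrary module}
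\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$, and let $M$ be a finitely generated $R$-module.
We prove that a G-projective summand of any syzygy of $M$ comes, up to free summands, from a homomorphism into $M$ that is injective on $\Ext_R(k,-)$.
Hence the number of nonfree G-projective summands of $\Omega^nM$ is bounded independently of $n$.
Over a Cohen--Macaulay ring, a cyclic maximal Cohen--Macaulay module is G-projective as soon as one of its syzygies has such a summand.
We also show that $R$ is Gorenstein if a nonzero summand of a syzygy of $k$ is $m$-torsionfree for all $m$.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $R$ is a commutative Noetherian local ring with maximal ideal $\m$, residue field $k$ and depth $t$.
Modules are finitely generated, apart from the terms of injective resolutions.
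We write $\Omega^nM$ for the $n$th syzygy in the minimal free resolution of $M$, and $\beta_i(M)$ and $\mu^i(M)$ for the Betti and Bass numbers.

A single summand of a syzygy of $k$ can determine the singularity of $R$.
The first result of this kind is \cite[Corollary 1.3]{Dutta}.

\begin{thm}[Dutta]\label{dutta}
If $R$ is a direct summand of $\Omega^nk$ for some $n\ge0$, then $R$ is regular.
\end{thm}

Takahashi \cite{T} extended this to semidualizing summands.
He also proved that a nonzero G-projective summand of $\Omega^nk$ forces $R$ to be Gorenstein when $n\le t+2$, and asked whether the restriction on $n$ is needed \cite[Theorem 6.5 and Question 6.6]{T}.
Ferraro \cite{F} recently showed that it is not, by means of the following theorem.

\begin{thm}[Ferraro]\label{ferraro}
Suppose that $R$ is not Gorenstein and that $\Ext^i_R(W,R)=0$ for $i\gg0$.
Then the natural map $\Ext_R(k,W)\to\Ext_R(k,W/\m W)$ is zero.
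\end{thm}

These results concern only the residue field.
Our purpose is to explain where G-projective summands come from in the syzygies of \emph{every} module.
Call a module \emph{stable} if it has no nonzero free summand.
A G-projective module $X$ satisfies two conditions: $\Ext^i_R(X,R)=0$ for $i>0$, and $X$ is $\infty$-torsionfree.
Theorem \ref{ferraro} exploits the first condition, and our main theorem exploits the second.

\begin{thma}
Let $X$ be a stable $\infty$-torsionfree summand of $\Omega^nM$.
Then there are a stable $\infty$-torsionfree module $Y$ with $\Omega^nY\cong X$, which is G-projective if $X$ is, and a homomorphism $f:Y\to M$ inducing the inclusion of $X$, such that:
\begin{enumerate}
\item $\Ext^i_R(k,f)$ is injective for all $i$;
\item $\Tor^R_j(k,f)$ is injective for all $j\ge t-\depth M$.
\end{enumerate}
\end{thma}

It follows that no syzygy of $M$ splits off more than $\mu^t(M)/\mu^t(R)$ nonfree G-projective summands (Corollary \ref{count}).
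In the Cohen--Macaulay case, $Y$ is a submodule of $M$ that behaves numerically like a direct summand.

\begin{thmb}
Let $R$ be Cohen--Macaulay and $M$ maximal Cohen--Macaulay.
Then the map $f$ above is injective, its cokernel $N$ is maximal Cohen--Macaulay or zero, and $\Omega^nM\cong X\oplus\Omega^nN$.
Moreover, for all $i$,
$$\beta_i(M)=\beta_i(Y)+\beta_i(N)\quad\text{and}\quad\mu^i(M)=\mu^i(Y)+\mu^i(N).$$
\end{thmb}

\begin{corb}
Let $R$ be Cohen--Macaulay and $M$ maximal Cohen--Macaulay.
Assume that $M$ is cyclic, or that the type of $M$ is at most that of $R$, or that $R$ is a domain and $M$ has rank one.
If some syzygy of $M$ has a nonfree G-projective summand, then $M$ is G-projective.
If in addition $M$ has type one, then $R$ is Gorenstein.
\end{corb}

Over an Artinian ring this applies to $R/I$ for every proper ideal $I$, and Takahashi's question is the case $I=\m$.
The last assertion should be compared with the criteria in \cite{T0}, where the module of type one is itself assumed to have finite G-dimension.

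For the residue field of an arbitrary local ring, G-projectivity can be weakened in two ways.
The first requires only finitely many Ext modules to vanish.

\begin{thmc}
Let $X$ be a nonzero summand of $\Omega^nk$.
Then $R$ is Gorenstein in each of the following cases:
\begin{enumerate}
\item $n>t$, the module $X$ is $(n+t+2)$-torsionfree, and $\Ext^i_R(X,R)=0$ for $1\le i\le t$;
\item $X$ is $\infty$-torsionfree.
\end{enumerate}
If $R$ is Cohen--Macaulay, then $n+t+2$ can be replaced by $n+t+1$ in $(1)$.
\end{thmc}

Theorem \ref{ferraro} is used only for case (2), so case (1) gives an independent, elementary proof of Ferraro's answer to Takahashi's question.
Our results stop short of the principal open problems in this area, the Auslander--Reiten conjecture for Gorenstein rings and the commutative Tachikawa conjecture (see \cite{BM}); we prove nothing about either.

The paper is arranged as follows.
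Section 2 collects the facts on torsionfree modules that we need, which go back to Auslander and Bridger \cite{AB}.
Section 3 proves that certain connecting homomorphisms are injective.
Sections 4, 5 and 6 treat arbitrary modules, maximal Cohen--Macaulay modules and the residue field, respectively.

\section{Basic results on torsionfree modules}

Put $(-)^*=\Hom_R(-,R)$.
If $F_1\to F_0\to X\to0$ is a minimal free presentation, the \emph{transpose} of $X$ is $\tr X=\Coker(F_0^*\to F_1^*)$.
Using another presentation changes it only by free summands.

\begin{defn}
A module $X$ is \emph{$m$-torsionfree} if $\Ext^i_R(\tr X,R)=0$ for $1\le i\le m$, and \emph{$\infty$-torsionfree} if this holds for all $m$.
It is \emph{G-projective} if it is $\infty$-torsionfree and $\Ext^i_R(X,R)=0$ for all $i>0$.
\end{defn}

The kernel and cokernel of $X\to X^{**}$ are $\Ext^1_R(\tr X,R)$ and $\Ext^2_R(\tr X,R)$.
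Thus $1$-torsionfree means embeddable in a free module, and $2$-torsionfree means reflexive.
All these properties pass to finite direct sums, to direct summands and to the completion.

A module is stable exactly when all its homomorphisms to $R$ take values in $\m$.
Every module is the direct sum of a stable module and a free module.

\begin{prop}\label{shift}
Let $0\to X\to G\to Y\to0$ be exact, with $G$ free and $\Ext^1_R(Y,R)=0$.
For $m\ge1$, the module $X$ is $m$-torsionfree if and only if $Y$ is $(m-1)$-torsionfree.
\end{prop}

\begin{proof}
The horseshoe and snake lemmas give an exact sequence
$$0\to Y^*\to G^*\to X^*\to\tr Y\to P\to\tr X\to0$$
with $P$ free.
The map $G^*\to X^*$ is surjective by assumption, so $\Ext^i_R(\tr Y,R)\cong\Ext^{i+1}_R(\tr X,R)$ for $i\ge1$.
Finally, $X$ is $1$-torsionfree because it embeds in $G$.
\end{proof}

In particular, the syzygies of a nonfree G-projective module are G-projective.
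They are also nonfree, since a sequence as above splits when $X$ is free.

Let $X$ be stable and $1$-torsionfree.
A minimal system of generators of $X^*$ defines an embedding of $X$ in a free module $G$ of rank $\beta_0(X^*)$, with image in $\m G$.
Denote its cokernel by $\Omega^{-1}X$.
By construction,
$$\Omega(\Omega^{-1}X)\cong X,\qquad\Ext^1_R(\Omega^{-1}X,R)=0,\qquad(\Omega^{-1}X)^*=\Omega(X^*)\subseteq\m G^*.$$
The last inclusion shows that $\Omega^{-1}X$ is stable.
We write $\Omega^{-j}$ for the $j$th iterate of this construction.

\begin{prop}\label{cosyz}
Let $X$ be a stable $m$-torsionfree module.
\begin{enumerate}
\item For $0\le j\le m$, the module $Y=\Omega^{-j}X$ is defined, stable and $(m-j)$-torsionfree.
One has $\Omega^jY\cong X$ and $\Ext^i_R(Y,R)=0$ for $1\le i\le j$.
If $X$ is G-projective, so is $Y$.
\item If $m\ge1$, there is an exact sequence
$$0\to X\to G^0\to G^1\to\cdots\to G^{m-1}$$
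in which $G^j$ is free of rank $\beta_j(X^*)$ and the map into $G^j$ has image in $\m G^j$.
\item If $X\ne0$, then $\beta_j(X^*)>0$ for $0\le j<m$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) follows from Proposition \ref{shift} by induction on $j$.
For (2), splice the sequences $0\to\Omega^{-j}X\to G^j\to\Omega^{-j-1}X\to0$ and use $(\Omega^{-j}X)^*=\Omega^j(X^*)$.
If $G^j=0$, then $\Omega^{-j}X=0$ and hence $X=0$, which proves (3).
\end{proof}

We say that $f:Y\to M$ \emph{induces} $g:\Omega^nY\to\Omega^nM$ if some lifting of $f$ to the minimal free resolutions gives $g$ on the $n$th syzygies.

\begin{prop}\label{descend}
If $\Ext^i_R(Y,R)=0$ for $1\le i\le n$, then every homomorphism $g:\Omega^nY\to\Omega^nM$ is induced by a homomorphism $Y\to M$.
\end{prop}

\begin{proof}
Let $n\ge1$, and let $T$ and $F$ be the minimal free resolutions of $Y$ and $M$.
Since $\Ext^1_R(\Omega^{n-1}Y,F_{n-1})=0$, the composite $\Omega^nY\to\Omega^nM\subseteq F_{n-1}$ extends to $T_{n-1}$.
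This gives a map $\Omega^{n-1}Y\to\Omega^{n-1}M$ inducing $g$.
Now use induction on $n$.
\end{proof}

\section{Injectivity of connecting homomorphisms}

The next lemma rests on the fact that $\mathbf R\!\Hom_R(k,R)$ is represented by a complex of $k$-vector spaces.
This device is familiar from the study of Bass series and stable cohomology; see \cite{Foxby,AV}.
The formula in (2) is a truncated form of Foxby's product formula for Bass series \cite{Foxby}.
For $Y=k$ over a nonregular ring, the vanishing in (1) holds in all degrees by a theorem of Martsinkovsky \cite{Mar}.

\begin{lem}\label{key}
Let $s\ge0$, and let $Y$ be a stable $(s+1)$-torsionfree module.
\begin{enumerate}
\item If $\varphi:F\to Y$ is a homomorphism with $F$ free, then $\Ext^i_R(k,\varphi)=0$ for $i\le s$.
\item For $i<s$, one has $\mu^i(Y)=\sum_{j=0}^i\beta_j(Y^*)\,\mu^{i-j}(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
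Let $G=(G^0\to\cdots\to G^s)$ be the complex given by Proposition \ref{cosyz}(2), and let $\iota:Y\to G$ be the inclusion.
The mapping cone of $\iota$ has cohomology only in degree $s$; call that module $Z$.
We obtain exact sequences
$$\Ext^{i-s-1}_R(k,Z)\to\Ext^i_R(k,Y)\to\Ext^i_R(k,G)\to\Ext^{i-s}_R(k,Z).$$
Hence $\Ext^i_R(k,\iota)$ is injective for $i\le s$ and bijective for $i<s$.

Let $E$ be an injective resolution of $R$, and put $V=\Hom_R(k,E)$.
For a bounded complex $P$ of free modules, $P\to E\otimes_RP$ is an injective resolution and $\Hom_R(k,E\otimes_RP)\cong V\otimes_RP$.
Therefore
$$\Ext^i_R(k,P)\cong H^i(V\otimes_RP),$$
naturally in $P$.
Note that $\m V=0$.

(1) The chain map $\iota\varphi:F\to G$ has image in $\m G^0$, so $V\otimes_R\iota\varphi=0$.
Thus $\Ext^i_R(k,\iota\varphi)=0$ for all $i$, and the injectivity of $\Ext^i_R(k,\iota)$ gives the assertion.

(2) The differentials of $G$ have entries in $\m$.
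Hence $H^i(V\otimes_RG)$ is the direct sum of the modules $\Ext^{i-j}_R(k,R)\otimes_RG^j$.
\end{proof}

\begin{prop}\label{delta}
Let $n,s\ge0$, let $X$ be stable and $(n+s+1)$-torsionfree, and put $Y=\Omega^{-n}X$.
Then the iterated connecting homomorphism
$$\delta_Y:\Ext^i_R(k,Y)\to\Ext^{i+n}_R(k,X)$$
is injective for $i\le s$.
\end{prop}

\begin{proof}
Let $T$ be the minimal free resolution of $Y$, and let $0\le j<n$.
The module $\Omega^jY=\Omega^{j-n}X$ is stable and $(s+j+1)$-torsionfree.
By Lemma \ref{key}(1), the first map in the exact sequence
$$\Ext^{i+j}_R(k,T_j)\to\Ext^{i+j}_R(k,\Omega^jY)\to\Ext^{i+j+1}_R(k,\Omega^{j+1}Y)$$
is zero.
So $\delta_Y$ is a composite of injective maps.
\end{proof}

\section{Summands of the syzygies of an arbitrary module}

We begin with a statement that involves only finitely many conditions.
It will be used again in Section 6.

\begin{prop}\label{finite}
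Let $n,s\ge0$, let $X$ be a stable $(n+s+1)$-torsionfree summand of $\Omega^nM$, and put $Y=\Omega^{-n}X$.
Then the inclusion $g:X\to\Omega^nM$ is induced by a homomorphism $f:Y\to M$.
For any such $f$, the map $\Ext^i_R(k,f)$ is injective for $i\le s$.
\end{prop}

\begin{proof}
The map $f$ exists by Propositions \ref{cosyz}(1) and \ref{descend}.
Naturality of connecting homomorphisms gives a commutative diagram
$$\begin{CD}
\Ext^i_R(k,Y) @>{\delta_Y}>> \Ext^{i+n}_R(k,X)\\
@V{\Ext^i_R(k,f)}VV @VV{\Ext^{i+n}_R(k,g)}V\\
\Ext^i_R(k,M) @>{\delta_M}>> \Ext^{i+n}_R(k,\Omega^nM).
\end{CD}$$
The top map is injective by Proposition \ref{delta}, and the right map is injective because $g$ splits.
Hence the left map is injective.
\end{proof}

\begin{thm}\label{main}
Let $X$ be a stable $\infty$-torsionfree summand of $\Omega^nM$.
Then there are a stable $\infty$-torsionfree module $Y$ with $\Omega^nY\cong X$, which is G-projective if $X$ is, and a homomorphism $f:Y\to M$ inducing the inclusion of $X$, such that:
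\begin{enumerate}
\item $\Ext^i_R(k,f)$ is injective for all $i$;
\item $\Tor^R_j(k,f)$ is injective for all $j\ge t-\depth M$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $Y=\Omega^{-n}X$ and $f$ as in Proposition \ref{finite}.
Then everything except (2) is already proved.

Let $T$ and $F$ be the minimal free resolutions of $Y$ and $M$.
Choose a lifting $\phi:T\to F$ of $f$ that gives the inclusion of $X$, and let $f_j:\Omega^jY\to\Omega^jM$ be the induced maps.
Then $\Tor^R_j(k,f)=k\otimes_R\phi_j$.
For $j\ge n$ this map is $\Tor^R_{j-n}(k,f_n)$, which is injective because $f_n$ splits.

Now let $0\le j<n$ and $j\ge t-\depth M$.
Consider the commutative diagram
$$\begin{CD}
\Ext^t_R(k,\Omega^{j+1}Y) @>{a}>> \Ext^t_R(k,T_j)\\
@V{b}VV @VV{c}V\\
\Ext^t_R(k,\Omega^{j+1}M) @>{d}>> \Ext^t_R(k,F_j).
\end{CD}$$
The map $a$ is surjective, because $\Ext^t_R(k,T_j)\to\Ext^t_R(k,\Omega^jY)$ is zero by Lemma \ref{key}(1).
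The map $b$ is injective, by Proposition \ref{finite} applied to $f_{j+1}$.
The depth lemma gives $\depth\Omega^jM\ge t$, so $\Ext^{t-1}_R(k,\Omega^jM)=0$ and $d$ is injective.
Thus $ca=db$ is injective, and since $a$ is surjective, $c$ is injective.

The map $c$ is the tensor product over $k$ of $k\otimes_R\phi_j$ with the nonzero vector space $\Ext^t_R(k,R)$.
Therefore $k\otimes_R\phi_j$ is injective.
\end{proof}

\begin{cor}\label{count}
Suppose that $X_1\oplus\cdots\oplus X_c$ is a summand of $\Omega^nM$, where each $X_l$ is nonfree and $\infty$-torsionfree.
Then
$$\mu^i(M)\ge c\sum_{j=0}^i\mu^j(R)\quad\text{for all }i\ge0.$$
In particular, $c\le\mu^t(M)/\mu^t(R)$.
\end{cor}

\begin{proof}
After removing free summands, we may assume that each $X_l$ is nonzero and stable.
Apply Theorem \ref{main} to their direct sum, so that $Y=\bigoplus_l\Omega^{-n}X_l$.
Proposition \ref{cosyz}(3) gives $\beta_j(Y^*)\ge c$ for all $j\ge0$.
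We have $\mu^i(M)\ge\mu^i(Y)$, and Lemma \ref{key}(2) finishes the proof.
\end{proof}

Thus new G-projective summands appear only finitely many times along a resolution.

\begin{cor}
For every module $M$ there are an integer $n$ and a decomposition $\Omega^nM\cong X\oplus N$ such that $X$ is G-projective and no syzygy of $N$ has a nonfree G-projective summand.
\end{cor}

\begin{proof}
Consider all decompositions $\Omega^nM\cong X_1\oplus\cdots\oplus X_c\oplus N$ with $n,c\ge0$ and each $X_l$ nonfree G-projective.
By Corollary \ref{count} we can choose one with $c$ maximal.
Each $\Omega^jX_l$ is again nonfree and G-projective, so a nonfree G-projective summand of $\Omega^jN$ would contradict maximality.
\end{proof}

\begin{cor}
Suppose that some syzygy of $M$ has a nonfree G-projective summand.
If $\mu^i(M)\le i-t$ for some $i>t$, then $R$ is Gorenstein.
\end{cor}

\begin{proof}
If $R$ is not Gorenstein, then $\mu^j(R)\ge1$ for all $j\ge t$ by \cite{FFGR,Rob}.
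Corollary \ref{count} would then give $\mu^i(M)\ge i-t+1$.
\end{proof}

\section{Summands of the syzygies of a maximal Cohen--Macaulay module}

In this section $R$ is Cohen--Macaulay, so $t=\dim R$.
The \emph{type} of a maximal Cohen--Macaulay module $M$ is $\mu^t(M)$.

\begin{thm}\label{cm}
Let $M$ be maximal Cohen--Macaulay, and let $X$ and $f:Y\to M$ be as in Theorem \ref{main}.
Then $f$ is injective, its cokernel $N$ is maximal Cohen--Macaulay or zero, and $\Omega^nM\cong X\oplus\Omega^nN$.
Moreover, for all $i$,
$$\beta_i(M)=\beta_i(Y)+\beta_i(N)\quad\text{and}\quad\mu^i(M)=\mu^i(Y)+\mu^i(N).$$
\end{thm}

\begin{proof}
We may assume $X\ne0$.
By Proposition \ref{cosyz}(2) and the depth lemma, $Y$ is maximal Cohen--Macaulay.
Let $\boldsymbol x=x_1,\dots,x_t$ be a maximal $R$-regular sequence.
For a maximal Cohen--Macaulay module $L$ there is a natural isomorphism $\Ext^t_R(k,L)\cong\Hom_R(k,L/\boldsymbol xL)$ \cite[Lemma 1.2.4]{BH}.
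So Theorem \ref{main}(1) says that $Y/\boldsymbol xY\to M/\boldsymbol xM$ is injective on the socle.
Its source has finite length, so this map is injective.

Suppose that $h:L\to L'$ is a homomorphism, that $x\in\m$ is regular on $L$ and $L'$, and that $h$ is injective modulo $x$.
Then $\Ker h=x\Ker h$, so $h$ is injective, and the snake lemma shows that $x$ is a nonzerodivisor on $\Coker h$.
Applying this successively to $x_t,\dots,x_1$, we find that $f$ is injective and that $N$ is maximal Cohen--Macaulay or zero.

Since $\depth M=t$, all the maps $\Ext^i_R(k,f)$ and $\Tor^R_i(k,f)$ are injective.
The two equalities therefore follow from the long exact sequences attached to $0\to Y\to M\to N\to0$.

The lifting $T\to F$ in the proof of Theorem \ref{main} is split injective in every degree, and its cokernel is the minimal free resolution of $N$.
This yields an exact sequence $0\to X\to\Omega^nM\to\Omega^nN\to0$ whose first map is the given split inclusion.
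\end{proof}

\begin{cor}\label{simple}
Let $M$ be maximal Cohen--Macaulay.
Assume that $M$ is cyclic, or that the type of $M$ is at most that of $R$, or that $R$ is a domain and $M$ has rank one.
If some syzygy of $M$ has a nonfree G-projective summand, then $M$ is G-projective.
If in addition $M$ has type one, then $R$ is Gorenstein.
\end{cor}

\begin{proof}
Theorem \ref{cm} gives an exact sequence $0\to Y\to M\to N\to0$ with $Y$ nonzero and G-projective.
The invariants $\beta_0$ and $\mu^t$ are additive on it, and so is rank when $R$ is a domain.
We have $\beta_0(Y)\ge1$, and $\mu^t(Y)\ge\mu^t(R)$ by Lemma \ref{key}(2).
Over a domain, $Y$ has positive rank.

In the three cases we thus obtain $\beta_0(N)=0$, $\mu^t(N)=0$ and $\operatorname{rank}N=0$, respectively.
None of these is possible for a nonzero maximal Cohen--Macaulay module.
Hence $N=0$ and $M\cong Y$.
If $M$ has type one, then $\mu^t(R)=1$, so $R$ is Gorenstein.
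\end{proof}

The sequence in Theorem \ref{cm} need not split, and the depth hypothesis in Corollary \ref{simple} cannot be dropped.

\begin{ex}
Put $A=k[u,v]/(u,v)^2$.

(1) Let $R=A[z]/(z^2)$, an Artinian ring of type two.
Let $M$ be generated by $a,b$ with relations $za=0$, $ub=va$ and $vb=0$.
The three relations generate independent submodules of $R^2$, and
$$\Omega M\cong R/(z)\oplus R/(u,v)\oplus R/(u,v).$$
The first summand is nonfree and G-projective.
The other two have type one, so they are not G-projective by Corollary \ref{simple}.
Thus $M$ is not G-projective.

The module $M$ has basis $a,b,ua,va,zb$, and $\m^2M=0$.
Multiplication by $z$ and by $v$ gives maps $M/\m M\to\m M$ with kernels $ka$ and $kb$.
An endomorphism of $M$ preserves both kernels, and the relation $ub=va$ forces it to act on $M/\m M$ as a scalar.
So $M$ is indecomposable, and it has no nonzero G-projective summand.

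(2) Let $R=A[[x,y]]/(xy)$, a Cohen--Macaulay ring of dimension one and type two.
Let $M=R/(x,uy)$, which has depth zero.
Then
$$\Omega M=xR\oplus uyR\cong R/(y)\oplus k[[y]].$$
The first summand is nonfree and G-projective.
The second is a nonfree maximal Cohen--Macaulay module of type one.
Its syzygies are nonfree, and by Corollary \ref{simple} none of them is G-projective.
Hence no syzygy of the cyclic module $M$ is G-projective.
\end{ex}

\section{Torsionfree summands of the syzygies of the residue field}

We return to an arbitrary local ring $R$.
The reduction to depth zero below follows the method of \cite[Section 5]{T}.
It requires keeping track of the torsionfree property.

\begin{lem}\label{reduce}
Let $m,s\ge1$, and let $X$ be a stable $m$-torsionfree module with $\Ext^i_R(X,R)=0$ for $1\le i\le s$.
Let $x\in\m$ be $R$-regular, and denote reduction modulo $x$ by a bar.
Then $\overline X$ is $(m-1)$-torsionfree over $\overline R$, and $\Ext^i_{\overline R}(\overline X,\overline R)=0$ for $1\le i\le s-1$.
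\end{lem}

\begin{proof}
The module $Z=\Omega^{-(m-1)}X$ embeds in a free module, so $x$ is a nonzerodivisor on it.
Hence $\Omega^{m-1}_{\overline R}\overline Z\cong\overline X$ and $\Ext^i_{\overline R}(\overline Z,\overline R)\cong\Ext^i_R(Z,\overline R)$.
We have $\Ext^i_R(Z,R)=0$ for $1\le i\le m-1+s$, so $\Ext^i_{\overline R}(\overline Z,\overline R)=0$ for $1\le i\le m-2+s$.
This gives the second assertion.
Since $m-2+s\ge m-1$, the first follows by applying Proposition \ref{shift} $m-1$ times.
\end{proof}

\begin{lem}\label{transpose}
Let $X$ be a summand of $\Omega^nk$.
For $j\gg0$, the module $\Omega^j\tr X$ is a summand of a finite direct sum of syzygies of $k$.
\end{lem}

\begin{proof}
We may assume $X=\Omega^nk$.
Let $F$ be the minimal free resolution of $k$, and let $L=(F_0^*\to\cdots\to F_{n+1}^*)$, placed in cohomological degrees $0,\dots,n+1$.
Then $H^{n+1}(L)=\tr X$, and the truncation $\tau_{\le n}L$ equals $\tau_{\le n}F^*$.

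In the derived category, $F^*$ is isomorphic to the complex of vector spaces $V$ from the proof of Lemma \ref{key}.
Hence $\tau_{\le n}L$ is isomorphic to $\bigoplus_{i\le n}k^{\mu^i(R)}[-i]$.
So there is a chain map from $P=\bigoplus_{i\le n}F^{\mu^i(R)}[-i]$ to $L$ that is bijective on cohomology in degrees at most $n$.

Its mapping cone is a shifted free resolution of $\tr X$, and it agrees with $P[1]$ in negative cohomological degrees.
Thus for $j\gg0$, the direct sum of $\Omega^j\tr X$ and a free module is a direct sum of syzygies of $k$.
\end{proof}

\begin{thm}\label{residue}
Let $X$ be a nonzero summand of $\Omega^nk$.
Then $R$ is Gorenstein in each of the following cases:
\begin{enumerate}
\item $n>t$, the module $X$ is $(n+t+2)$-torsionfree, and $\Ext^i_R(X,R)=0$ for $1\le i\le t$;
\item $X$ is $\infty$-torsionfree.
\end{enumerate}
If $R$ is Cohen--Macaulay, then $n+t+2$ can be replaced by $n+t+1$ in $(1)$.
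\end{thm}

\begin{proof}
By Theorem \ref{dutta}, we may assume that $X$ is stable.

(1) We may assume that $R$ is complete.
We use induction on $t$, treating the general and the Cohen--Macaulay statements together.

Let $t=0$, and put $Y=\Omega^{-n}X\ne0$.
We claim that $\Hom_R(k,Y)\ne0$.
In the Cohen--Macaulay case $R$ is Artinian and this is clear.
In the general case $Y$ is reflexive, so $\Hom_R(k,Y)\cong\Hom_R(k\otimes_RY^*,R)\ne0$.

By Proposition \ref{finite} there is a map $f:Y\to k$ such that $\Hom_R(k,f)$ is injective.
Hence some composite $k\to Y\to k$ is nonzero, and $k$ is a summand of $Y$.
As $n\ge1$, we have $\Ext^1_R(Y,R)=0$, and therefore $\Ext^1_R(k,R)=0$.

Let $H=H^0_\m(R)$, a nonzero module of finite length.
Since $\Hom_R(k,R/H)=0$, we get $\Ext^1_R(k,H)=0$, so $H$ is injective.
It is then a summand of $R$.
Thus $R=H$ is self-injective.

Now let $t>0$.
Choose an $R$-regular element $x\in\m\setminus\m^2$, and denote reduction modulo $x$ by a bar.
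By \cite[Corollary 5.3]{T},
$$\overline{\Omega^n_Rk}\cong\Omega^n_{\overline R}k\oplus\Omega^{n-1}_{\overline R}k.$$
Let $X'$ be an indecomposable summand of $\overline X$.
By the Krull--Schmidt theorem, $X'$ is a summand of $\Omega^{n'}_{\overline R}k$ for some $n'\in\{n-1,n\}$, and $n'>t-1=\depth\overline R$.
Lemma \ref{reduce} shows that $X'$ satisfies the hypotheses over $\overline R$.
By induction $\overline R$ is Gorenstein, and hence so is $R$.

(2) Take $j\gg0$ and put $W=\Omega^j\tr X$.
Then $\Ext^i_R(W,R)=0$ for all $i>0$.
If $W$ were zero, then $\tr X$ would have finite projective dimension.
Since $\Ext^i_R(\tr X,R)=0$ for $i>0$, it would be free, and then so would $X$.
Hence $W\ne0$.

By Lemma \ref{transpose}, for some $l$ there is a homomorphism $\Omega^lk\to W$ whose image is not contained in $\m W$.
Its class in $\Ext^l_R(k,W)$ has nonzero image in
$$\Ext^l_R(k,W/\m W)=\Hom_R(\Omega^lk,W/\m W).$$
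Theorem \ref{ferraro} now shows that $R$ is Gorenstein.
\end{proof}

\begin{rem}
(1) Suppose that some syzygy of $k$ has a nonzero G-projective summand.
If the summand is free, then $R$ is regular.
Otherwise its high syzygies satisfy Theorem \ref{residue}(1).
This answers \cite[Question 6.6]{T} without using Theorem \ref{ferraro}.

(2) Neither bound in Theorem \ref{residue}(1) can be lowered in general.
Take $t=0$ and $n=1$.
Over any Artinian ring that is not Gorenstein, $\m$ is $1$-torsionfree.
Over the non-Gorenstein ring $k[[x,y]]/(x^2,xy)$ we have $\m=(x)\oplus(y)$, and the summand $(x)\cong k$ is $2$-torsionfree because the socle has length one.
\end{rem}

We do not know whether the dependence on $n$ in Theorem \ref{residue}(1) is necessary.
The simplest form of this problem is the following.

\begin{ques}
Let $R$ be Artinian, and suppose that some syzygy of $k$ has a nonzero reflexive summand.
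Must $R$ be Gorenstein?
\end{ques}

\end{document}
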